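\documentclass[10pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{nothing}[theorem]{}

\newcommand{\qed}{\nobreak\hfill$\square$}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\qed\bigskip}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ap}{A_{(p)}}
\newcommand{\Gbar}{\bar G}
\newcommand{\Gtil}{\tilde G}
\newcommand{\mm}{\mathfrak{m}}

\title{Orthogonal indecomposability of Cartan matrices of blocks\footnote{{\bf MR Subject Classification:} 20C20, 20C30, 11E39. {\bf Keywords:} blocks of group algebras; Cartan matrices; basic sets; idempotents.}}
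\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Sambale asked whether the Cartan matrix of a block of a finite group can become block diagonal after a change of basic set. We show that this never happens for $2$-blocks of symmetric and alternating groups. It also never happens for $p$-blocks of $p$-solvable groups whose prime divisors satisfy a congruence condition, which holds for instance if $p=2$ and the group order is $2^a3^b$. We obtain the same conclusion for blocks with decomposition numbers at most $1$, and for blocks with a normal defect group whose inertial quotient is abelian, acts with a real Brauer character, or is small compared to $p$. The question for arbitrary blocks is not settled here.
\end{abstract}


\section{Introduction}\label{sec intro}

Throughout, $p$ is a prime, $G$ is a finite group, and blocks are $p$-blocks with respect to a splitting $p$-modular system. For a block $B$ of $G$ we write $l(B)$ for the number of its irreducible Brauer characters and $C$ for its Cartan matrix.

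\smallskip
No reordering of the Brauer characters makes $C$ block diagonal. In most local computations, however, $C$ is only known up to basic sets, that is, up to replacing it by $S^{\mathrm t}CS$ with $S\in\GL_{l(B)}(\ZZ)$. In connection with Brauer's $k(B)$-conjecture, Sambale asked in \cite[Question~A]{Sa1} whether there is a block for which some $S^{\mathrm t}CS$ is block diagonal with more than one diagonal block. Let us call $B$ {\em orthogonally indecomposable} if this does not happen. The question matters because the bounds for the number of characters of $B$ that come from $C$ are sharper in the indecomposable case, see \cite{Sa1}, and a possible splitting has to be treated separately in arguments such as those of \cite[Section~3]{Sa4}. The closest earlier result known to us is \cite[Proposition~2]{Sa3}, which says that the {\em decomposition} matrix of $B$ stays indecomposable for every basic set. This does not decide the question, because orthogonal virtual characters can have common constituents.

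\smallskip
We do not settle Sambale's question in general. Orthogonal indecomposability of all principal blocks would contain a case of the Frobenius conjecture, see Remark~\ref{rem Frobenius}. What we prove is that no example exists in four classes of blocks. The first class contains blocks of arbitrarily large defect whose decomposition matrices are not known.

\bigskip\noindent
{\bf Theorem A}\quad {\it Every $2$-block of a symmetric or an alternating group is orthogonally indecomposable.}

\bigskip\noindent
In the next theorem the $p$-length is arbitrary.

\bigskip\noindent
{\bf Theorem B}\quad {\it Let $G$ be $p$-solvable. Suppose that there is an integer $n\ge1$ such that every prime $\ell\ne p$ dividing $|G:O_{p'}(G)|$ is odd and divides $p^n+1$. Then every block of $G$ is orthogonally indecomposable.}

\bigskip\noindent
For $p=2$ this applies to all solvable groups whose odd prime divisors are all congruent to $3$, or all congruent to $5$, modulo $8$.

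Now let $B$ have a normal defect group $D$ and inertial quotient $E$. The $p'$-group $E$ acts faithfully on $D$. Choose an $E$-invariant normal series of $D$ with elementary abelian factors, and let $V_D$ be the direct sum of these factors. This is a semisimple $\FF_pE$-module.

\bigskip\noindent
{\bf Theorem C}\quad {\it A block with normal defect group $D$ and inertial quotient $E$ is orthogonally indecomposable in each of the following cases:

\smallskip
{\rm (a)} the Brauer character of $V_D$ is real-valued;

\smallskip
{\rm (b)} $E$ is abelian;

\smallskip
{\rm (c)} $p>|E|^2/4$.}

\bigskip\noindent
Case (a) includes every action of a Weyl group. A perfect isometry preserves the Cartan matrix up to basic sets, see \cite[Th\'eor\`eme~1.5]{Br}. So Theorem~C carries over to every block that is perfectly isometric to its Brauer correspondent. Our last result needs no hypothesis on the group.

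\bigskip\noindent
{\bf Theorem D}\quad {\it A block $B$ is orthogonally indecomposable in each of the following cases:

\smallskip
{\rm (a)} the rational span of the projective characters of $B$ is spanned by virtual projective characters that are sums of distinct irreducible characters, as happens if all decomposition numbers of $B$ are at most $1$;

\smallskip
{\rm (b)} the permutations of $\IBr(B)$ that preserve $C$ form a transitive group.}

\bigskip\noindent
Part~(a) covers the blocks of symmetric groups of weight $2$ for $p\ge3$ and of weight $3$ for $p\ge5$, since their decomposition numbers are at most $1$ by \cite{Sco} and \cite{Fa}.

\medskip
Theorems A, B and C(a) are proved by one method. An orthogonal decomposition is an idempotent which preserves both the lattice of projective characters and the lattice of Brauer characters. It then also preserves a Hermitian lattice that lies halfway between them. We find an orthonormal basis in that lattice, so that the idempotent is diagonal, and we recognize it as a sum of blocks from its effect on the regular character. For symmetric groups the basis comes from Schur's spin characters. In the other two cases it comes from a square root of the character $g\mapsto|C_Q(g)|$, where $Q$ is a normal $p$-subgroup. Such square roots go back to Isaacs \cite{Is73}. They were used for self-dual modules in the $k(GV)$-problem by Gow \cite{Go} and by Robinson and Thompson \cite{RT}.

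\smallskip
Section~\ref{sec lattice} translates the problem into one about idempotents and proves Theorem~D. In Section~\ref{sec frames} we introduce the intermediate lattice and the notion of a rigid frame. Section~\ref{sec covers} constructs rigid frames from double covers and proves Theorem~A. In Section~\ref{sec normal} we lift rigid frames through normal $p$-subgroups. This is used in Section~\ref{sec proofs} for the proofs of Theorems~B and C.

\bigskip\noindent
{\bf Notation and Convention}\quad
We write $K$ for the subfield of $\mathbb C$ generated by all roots of unity, $A$ for its ring of integers, and $\Ap$ for the ring of fractions $a/m$ with $a\in A$ and $m\in\ZZ\smallsetminus p\ZZ$. Thus $\sqrt p\in A$, the ring $\Ap$ is integrally closed, and $A[1/p]\cap\Ap=A$. Complex conjugation commutes with every automorphism of $K$. A function with values in $\Ap$ is called {\em $p$-integral}.

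The set of $p$-regular elements of $G$ is denoted by $G^0$, and $\chi^0$ is the restriction of a class function $\chi$ to $G^0$. The projective indecomposable character belonging to $\varphi\in\IBr(G)$ is $\Phi_\varphi$. Our reference for standard block theory is \cite{Na}.


\section{The Cartan lattice and its projections}\label{sec lattice}

\begin{nothing}\label{noth lattices}
Let $\CF(G)$ be the space of $K$-valued class functions on $G^0$, with the Hermitian form
\[
   \langle f,f'\rangle_G=\frac1{|G|}\sum_{g\in G^0}f(g)\overline{f'(g)}\,.
\]
For $g\in G^0$, let $\delta_g$ be the characteristic function of the class of $g$. Let $R(G)$ and $Pr(G)$ be the $\ZZ$-spans of the irreducible Brauer characters $\varphi$ and of the $\Phi_\varphi$, respectively. These two bases are dual to each other. The lattice $R(G)$ is a ring and contains $\chi^0$ for every character $\chi$ of $G$.

All three objects are orthogonal sums of their block components $\CF(B)$, $R(B)$ and $Pr(B)$. The Gram matrix of $Pr(B)$ is the Cartan matrix. Its determinant is a power of $p$, so
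\begin{equation}\label{eqn away from p}
   A[1/p]R(G)=A[1/p]Pr(G)\,.
\end{equation}
Recall that $|C_G(g)|_p$ divides $\Phi_\varphi(g)$ in $A$. The expansions $f=\sum_\varphi\langle f,\Phi_\varphi\rangle_G\,\varphi=\sum_\varphi\langle f,\varphi\rangle_G\,\Phi_\varphi$ therefore give
\begin{equation}\label{eqn at p}
\begin{aligned}
   \Ap R(G)&=\{f\in\CF(G)\mid f(g)\in\Ap\text{ for all }g\in G^0\}\,,\\
   \Ap Pr(G)&=\{f\in\CF(G)\mid f(g)\in|C_G(g)|_p\,\Ap\text{ for all }g\in G^0\}\,.
\end{aligned}
\end{equation}
\end{nothing}

\begin{nothing}\label{noth projections}
An {\em integral projection} of $G$ is a self-adjoint $K$-linear idempotent $\Pi$ on $\CF(G)$ with $\Pi(Pr(G))\subseteq Pr(G)$. By duality it also preserves $R(G)$. Since $\delta_1\in\Ap R(G)$, Equation~(\ref{eqn at p}) shows that
\begin{equation}\label{eqn delta}
   \Pi\delta_1\text{ is $p$-integral.}
\end{equation}
The projection $\Pi_B$ onto $\CF(B)$ is integral, and
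\[
   \Pi_B\delta_1=\frac1{|G|}\sum_{\chi\in\Irr(B)}\chi(1)\chi^0=\frac1{|G|}\sum_{\varphi\in\IBr(B)}\Phi_\varphi(1)\varphi\,.
\]
Thus $(\Pi_B\delta_1)(g)$ is the coefficient of $g^{-1}$ in the block idempotent of $B$. That idempotent is supported on $G^0$.

Integral projections with image in $\CF(B)$ correspond to orthogonal decompositions $Pr(B)=L_1\perp L_2$, by projecting onto $L_1$. Hence $B$ is orthogonally indecomposable if and only if $0$ and $\Pi_B$ are the only such projections.
\end{nothing}

\begin{remark}\label{rem Frobenius}
Suppose that $|G^0|=|G|_{p'}$, and let $1^0$ be the trivial Brauer character. The function $|G|_p\cdot1^0$ lies in $Pr(G)$ and has inner product $1$ with $1^0$. So $f\mapsto\langle f,1^0\rangle_G\,|G|_p\cdot1^0$ is an integral projection of rank one. If the principal block is orthogonally indecomposable, it follows that it has only one simple module, and then $G$ has a normal $p$-complement. This is the case $m=|G|_{p'}$ of the Frobenius conjecture on the equation $x^m=1$. That conjecture was proved in \cite{IY} with the classification of finite simple groups.
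\end{remark}

\begin{proof} {\em of Theorem~D}.\quad
(a) Extension by zero embeds $Pr(B)$ isometrically in $\ZZ\Irr(B)$. Let $Pr(B)=L_1\perp L_2$, with projection $\Pi$ onto $L_1$. Let $\Psi=\sum_\chi a_\chi\chi\in Pr(B)$ with all $a_\chi\in\{0,1\}$, and write $\Pi\Psi=\sum_\chi x_\chi\chi$. Then
\[
   0=\langle\Pi\Psi,\Psi-\Pi\Psi\rangle_G=\sum_\chi x_\chi(a_\chi-x_\chi)\,.
\]
No summand is positive, since the $x_\chi$ are integers. So $x_\chi\in\{0,a_\chi\}$ for all $\chi$.

By the hypothesis, $L_1$ and $L_2$ are therefore rationally spanned by elements with non-negative coefficients. Two orthogonal elements of this kind have no common constituent. Hence the sets $I_1$ and $I_2$ of irreducible characters occurring in $L_1$ and $L_2$ are disjoint. Applying $\Pi$ to $\sum_{\chi\in\Irr(B)}\chi(1)\chi\in Pr(B)$ yields $\sum_{\chi\in I_1}\chi(1)\chi$. By (\ref{eqn delta}), the central idempotent of $KG$ belonging to $I_1$ has $p$-integral coefficients. So $I_1$ is a union of blocks, and $L_1=0$ or $L_2=0$.

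\smallskip
(b) By the theorem of Eichler and Kneser \cite{Kn}, a positive definite lattice is the orthogonal sum of a uniquely determined set of orthogonally indecomposable sublattices. The largest elementary divisor of $C$ has multiplicity one, see \cite[Chapter~3]{Na}. So it is an elementary divisor of the Gram matrix of exactly one of these summands $L_1$ of $Pr(B)$. Consequently $L_1$ is stable under every isometry of $Pr(B)$.

The matrix of the projection onto $L_1$ in the basis $(\Phi_\varphi)$ thus commutes with a transitive permutation group. Its diagonal entries are equal integers. Hence its trace, which is the rank of $L_1$, is a multiple of $l(B)$, and $L_1=Pr(B)$.
\end{proof}


\section{The intermediate lattice and rigid frames}\label{sec frames}

We set
\[
   M(G):=\bigl\{f\in A[1/p]R(G)\ \big|\ f(g)\in|C_G(g)|_p^{1/2}\,\Ap\text{ for all }g\in G^0\bigr\}\,.
\]
For $f,f'\in M(G)$, the number $\langle f,f'\rangle_G$ lies in $A[1/p]$ by (\ref{eqn away from p}). It lies in $\Ap$ by the condition on the values. Therefore
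\begin{equation}\label{eqn M integral}
   \langle M(G),M(G)\rangle_G\subseteq A\,.
\end{equation}

\begin{lemma}\label{lem interpolation}
Let $H$ be a finite group and let $T\colon\CF(H)\to\CF(G)$ be a $K$-linear map with $T(R(H))\subseteq R(G)$ and $T(Pr(H))\subseteq Pr(G)$. Then $T(M(H))\subseteq M(G)$.
\end{lemma}

\begin{proof}
Clearly $T$ maps $A[1/p]R(H)$ into $A[1/p]R(G)$. For $h\in H^0$ and $g\in G^0$ put $a:=(T\delta_h)(g)$ and $q:=|C_H(h)|_p/|C_G(g)|_p$. By (\ref{eqn at p}) and the two hypotheses, $a$ and $aq$ lie in $\Ap$. Their product is $(a\sqrt q)^2$, so $a\sqrt q\in\Ap$. Thus $T$ maps $|C_H(h)|_p^{1/2}\delta_h$ to a function whose value at $g$ lies in $|C_G(g)|_p^{1/2}\Ap$. The claim follows by linearity.
\end{proof}

\begin{definition}\label{def frame}
A {\em frame} of $G$ is an orthonormal basis of $\CF(G)$ that is contained in $M(G)$. A {\em frame} of a block $B$ is an orthonormal basis of $\CF(B)$ that is contained in $M(G)$. For a subset $X$ of a frame, let $\Pi_X$ be the orthogonal projection onto the span of $X$, so that
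\[
   \Pi_X\delta_1=\frac1{|G|}\sum_{v\in X}\overline{v(1)}\,v\,.
\]
The frame is called {\em rigid} if $\Pi_X$ is a sum of block projections whenever $\Pi_X\delta_1$ is $p$-integral.
\end{definition}

\begin{proposition}\label{prop frames}
{\rm (a)} Let $\Pi$ be an integral projection and let $v\in M(G)$ with $\langle v,v\rangle_G=1$. Then $\Pi v\in\{0,v\}$.

\smallskip
{\rm (b)} The group $G$ has a rigid frame if and only if each of its blocks has one.

\smallskip
{\rm (c)} A block with a rigid frame is orthogonally indecomposable.
\end{proposition}

\begin{proof}
(a) By Lemma~\ref{lem interpolation} we have $\Pi v\in M(G)$. So $a:=\langle\Pi v,\Pi v\rangle_G$ lies in $A$ by (\ref{eqn M integral}), and $1-a=\langle v-\Pi v,v-\Pi v\rangle_G$. Both numbers are sums of terms $x\bar x/|G|$ with $x\in K$. Hence all Galois conjugates of $a$ lie in the interval $[0,1]$. If $a\ne0$ then its norm is at least $1$, and so $a=1$. Thus $\Pi v=0$ or $\Pi v=v$.

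\smallskip
(b) By (a), every element of a frame of $G$ lies in some $\CF(B)$. So the frames of $G$ are the unions of frames of its blocks. By (\ref{eqn at p}), a function is $p$-integral if and only if all its block components are. This gives the statement on rigidity.

\smallskip
(c) By (a), an integral projection with image in $\CF(B)$ equals $\Pi_X$ for a subset $X$ of the frame. By (\ref{eqn delta}) and rigidity, it is $0$ or $\Pi_B$.
\end{proof}

If $G$ is a $p'$-group then $\Irr(G)$ is a rigid frame, since each character forms a block. Frames do not always exist, and this is what limits the method.

\begin{example}\label{ex no frame}
Let $p=2$ and $G=\FF_8\rtimes\FF_8^\times$. Suppose that $G$ has a frame. It has seven elements $v$. Write $v(1)=\sqrt8\,a_v$ and $v=\sum_\lambda c_\lambda\lambda$, where $\lambda$ runs through the seven linear characters. Then $a_v$ and the $c_\lambda$ lie in $A$, and
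\[
   \sum_\lambda c_\lambda=\sqrt8\,a_v\,,\qquad \sum_\lambda|c_\lambda|^2=1+|a_v|^2\,,\qquad \sum_v|a_v|^2=7\,.
\]
For $0\ne x\in A$, the average of the Galois conjugates of $|x|^2$ is at least $1$. If $a_v=0$ then exactly one $c_\lambda$ is non-zero, contrary to the first equation. So the average of $|a_v|^2$ equals $1$ for every $v$, and at most two $c_\lambda$ are non-zero. Averaging $|\sum_\lambda c_\lambda|^2\le2\sum_\lambda|c_\lambda|^2$ now gives $8\le4$, a contradiction. The unique block of $G$ is nevertheless orthogonally indecomposable, by Theorem~D(b).
\end{example}

In the next two sections we fix a maximal ideal $\mm$ of $A$ containing $p$, with residue field $k$. We will use the following observation. Let $\Lambda$ be an algebra over the local ring $A_\mm$ which is finitely generated as a module. Then two commuting idempotents $e,f\in\Lambda$ that agree modulo $\mm$ are equal. Indeed, $e-f$ lies in the radical and satisfies $(e-f)^3=e-f$.


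\section{Double covers and the proof of Theorem~A}\label{sec covers}

In this section $p=2$. Let $\Gtil$ be a central extension of $G$ by a group $\langle z\rangle$ of order $2$. We identify each element of $G^0$ with its unique preimage of odd order. Then $\CF(\Gtil)=\CF(G)$ as vector spaces, and $R(\Gtil)=R(G)$. We equip this space with the form $\langle-,-\rangle_G$.

An irreducible character $\zeta$ of $\Gtil$ is a {\em spin character} if $\zeta(z)=-\zeta(1)$. We call a class function on $\Gtil$ {\em concentrated} if it vanishes outside $G^0\cup zG^0$.

\begin{proposition}\label{prop cover}
Suppose that the spin characters of $\Gtil$ can be partitioned into sets $S$ of size $1$ or $2$ such that the members of each $S$ agree on $G^0$ and their sum $\zeta_S$ is concentrated. Then the functions $v_S:=|S|^{-1/2}\zeta_S^0$ form a rigid frame of $G$.
\end{proposition}

\begin{proof}
{\em Claim 1: The $v_S$ form an orthonormal basis of $\CF(G)$.}\quad
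Since $\zeta_S$ is concentrated, $\langle\zeta_S^0,\zeta_{S'}^0\rangle_G$ equals the ordinary inner product of $\zeta_S$ and $\zeta_{S'}$ on $\Gtil$. This is $|S|$ if $S=S'$ and $0$ otherwise. Every $f\in\CF(G)$ extends to a class function on $\Gtil$ with $f(zx)=-f(x)$ for all $x$. The extension is a linear combination of spin characters. Hence the $v_S$ span $\CF(G)$.

\smallskip
{\em Claim 2: $v_S\in M(G)$.}\quad
Clearly $v_S\in A[1/2]R(G)$. Let $g\in G^0$, let $P$ be a Sylow $2$-subgroup of $C_G(g)$, and let $\tilde P$ be its preimage in $\Gtil$. Then $\tilde P$ centralizes $g$. For every character $\zeta$ of $\Gtil$, restriction to $\langle g\rangle\times\tilde P$ shows that $x\mapsto\zeta(gx)$ is an $A$-linear combination of irreducible characters of $\tilde P$.

Choose a spin character $\xi$ of $\tilde P$. Its degree is a power of $2$, and the squares of the degrees of all spin characters of $\tilde P$ add up to $|P|$. We have $\zeta_S(gx)=0$ for $x\in\tilde P\smallsetminus\langle z\rangle$. So the coefficient of $\xi$ in $x\mapsto\zeta_S(gx)$ is $\zeta_S(g)\xi(1)/|P|$, and
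\[
   \zeta_S(g)\in\frac{|P|}{\xi(1)}\,A\,.
\]
This gives $v_S(g)\in|P|^{1/2}A$ if $|S|=1$, and also if $\xi(1)^2\le|P|/2$.

In the remaining case $|S|=2$ and $\xi(1)^2=|P|$. Then $\xi$ is the only spin character of $\tilde P$. For $\zeta\in S$, the function $x\mapsto\zeta(gx)$ is therefore an $A$-multiple of $\xi$. So $v_S(g)=\sqrt2\,\zeta(g)\in|P|^{1/2}A$ again.

\smallskip
{\em Claim 3: The frame is rigid.}\quad
Let $X$ be a subset of the frame such that $\varepsilon:=\Pi_X\delta_1$ is $2$-integral. Let $Y$ be the union of the sets $S$ with $v_S\in X$. Then $\varepsilon=|G|^{-1}\sum_{\zeta\in Y}\zeta(1)\zeta^0$. Since the $\zeta_S$ are concentrated, the central idempotent of $K\Gtil$ belonging to $Y$ is
\[
   e=\frac{1-z}2\sum_{g\in G^0}\varepsilon(g^{-1})\,g\,.
\]
So $e$ is a central idempotent of $\Lambda:=\frac{1-z}2A_\mm\Gtil$. This algebra is free over $A_\mm$, and $\Lambda/\mm\Lambda\cong kG$.

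Since $\langle z\rangle$ is a central $2$-subgroup, the natural map $A_\mm\Gtil\to kG$ induces a bijection between block idempotents, see \cite[Chapter~9]{Na}. Hence there is a sum $f$ of block idempotents of $\Gtil$ such that $\frac{1-z}2f$ and $e$ agree modulo $\mm\Lambda$. By the observation at the end of Section~\ref{sec frames}, they are equal. Thus $Y$ is the set of all spin characters in the blocks that make up $f$. The function $\zeta^0$ lies in the block of $G$ corresponding to the block of $\zeta$. Therefore $X$ consists of all frame elements in a set of blocks of $G$.
\end{proof}

\begin{proof} {\em of Theorem~A}.\quad
For $n\le3$ every $2$-block of $S_n$ or $A_n$ has one simple module. Let $n\ge4$, let $\tilde S_n$ be one of Schur's double covers, and let $\tilde A_n$ be the preimage of $A_n$. We use the following results of Schur \cite{Sch}, see also \cite[Chapter~8]{HH}. Here $\lambda$ runs through the partitions of $n$ into distinct parts, and the cycle type of an element of $\tilde S_n$ is that of its image.

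\smallskip
(i) If $\lambda$ is the cycle type of an odd permutation, it labels two spin characters $\zeta_\lambda$ and $\mathrm{sgn}\cdot\zeta_\lambda$. They vanish on all cycle types with an even part, except for $\lambda$. Their common restriction to $\tilde A_n$ is irreducible.

\smallskip
(ii) If $\lambda$ is the cycle type of an even permutation, it labels one spin character $\zeta_\lambda$. It vanishes on all cycle types with an even part. Its restriction to $\tilde A_n$ is the sum of two distinct irreducible characters $\zeta_\lambda^\pm$, which agree outside the cycle type $\lambda$.

\smallskip
(iii) This accounts for every spin character of $\tilde S_n$ and of $\tilde A_n$ exactly once.

\smallskip
For $\tilde S_n$, take the pairs in (i) and the single characters in (ii) as the sets $S$. For $\tilde A_n$, the restriction in (i) is concentrated and forms a set by itself. In (ii), if all parts of $\lambda$ are odd, then $\zeta_\lambda^+$ and $\zeta_\lambda^-$ are both concentrated and each forms a set by itself. If $\lambda$ has an even part, they agree on elements of odd order, their sum is concentrated, and we take them as a pair.

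In both cases the hypothesis of Proposition~\ref{prop cover} holds. The theorem follows from Proposition~\ref{prop frames}.
\end{proof}


\section{Lifting frames through a normal $p$-subgroup}\label{sec normal}

\begin{nothing}\label{noth normal}
In this section $Q$ is a normal $p$-subgroup of $G$, and $Z$ is a central $p'$-subgroup of $G$ that contains every $p$-regular element of $C_G(Q)$. We set $\Gbar:=G/Q$ and identify $Z$ with its image in $\Gbar$.

The $p$-regular classes of $G$ and of $\Gbar$ correspond bijectively. So we may identify $\CF(G)$ with $\CF(\Gbar)$, and then $R(G)=R(\Gbar)$. Put
\[
   \gamma(g):=|C_Q(g)|\qquad\text{for }g\in G^0\,.
\]
By coprime action, $|C_G(g)|=\gamma(g)\,|C_{\Gbar}(gQ)|$. Hence
\begin{equation}\label{eqn two forms}
   \langle f,f'\rangle_G=\langle\gamma^{-1}f,f'\rangle_{\Gbar}\,.
\end{equation}
A {\em root of $\gamma$} is a function $\omega\in A[1/p]R(G)$ that is constant on cosets of $Z$ and satisfies $\omega(g)^2=\pm\gamma(g)$ for all $g\in G^0$.
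\end{nothing}

\begin{proposition}\label{prop lifting}
If $\gamma$ has a root and $\Gbar$ has a rigid frame, then $G$ has a rigid frame.
\end{proposition}

\begin{proof}
Let $\omega$ be a root of $\gamma$. Each $\omega(g)$ is $\gamma(g)^{1/2}$ times a fourth root of unity. By (\ref{eqn two forms}), multiplication by $\omega$ is an isometry from $\CF(\Gbar)$ onto $\CF(G)$. It maps $M(\Gbar)$ into $M(G)$. So it carries a rigid frame of $\Gbar$ to a frame of $G$.

Let $X$ be a subset of the frame of $\Gbar$, and put $\bar\varepsilon:=\Pi_X\delta_1$ and $\varepsilon:=\Pi_{\omega X}\delta_1$. Since $\Pi_{\omega X}=\omega\,\Pi_X\,\omega^{-1}$, we have
\[
   \bar\varepsilon(g)=\frac{\omega(1)}{\omega(g)}\,\varepsilon(g)\,.
\]
The factor $\omega(1)/\omega(g)$ lies in $A$. It lies in $\sqrt p\,A$ if $g\notin Z$, because such a $g$ does not centralize $Q$.

Suppose that $\varepsilon$ is $p$-integral. Then so is $\bar\varepsilon$, and by rigidity $\Pi_X$ is the projection onto a sum of blocks of $\Gbar$. By \ref{noth projections}, the values of $\bar\varepsilon$ are the coefficients of the corresponding central idempotent $e$ of $A_\mm\Gbar$. So the reduction of $e$ modulo $\mm$ lies in $kZ$. It is therefore the reduction of $\sum_{\theta\in\Theta}e_\theta$ for a subset $\Theta\subseteq\Irr(Z)$, where $e_\theta$ is the idempotent belonging to $\theta$. By the observation at the end of Section~\ref{sec frames}, $e=\sum_{\theta\in\Theta}e_\theta$.

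Thus $\Pi_X$ projects onto the sum, over $\theta\in\Theta$, of the spaces of functions with $f(zg)=\theta(z)f(g)$ for all $z\in Z$. These spaces are stable under multiplication by $\omega$. So $\Pi_{\omega X}$ has the same image as $\Pi_X$, and this image is a sum of spaces $\CF(B)$ for blocks $B$ of $G$.
\end{proof}

We give two constructions of roots.

\begin{lemma}\label{lem root arithmetic}
Suppose that $N:=|G:Z|_{p'}$ is odd and that every prime divisor of $N$ divides $p^n+1$, for some fixed $n\ge1$. Then $\gamma$ has a root.
\end{lemma}

\begin{proof}
Write $n=2^tn'$ with $n'$ odd, and put $r:=-p^{2^t}$. For each prime $\ell\mid N$, the order of $p$ modulo $\ell$ divides $2n$ but not $n$. So it is divisible by $2^{t+1}$.

Let $g\in G^0$. The automorphism of $Q$ induced by $g$ has order dividing $N$. Hence every non-trivial chief factor of $Q$ under $Q\langle g\rangle$ has dimension divisible by $2^{t+1}$. By coprime action,
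\[
   |Q:C_Q(g)|=p^{2^{t+1}m(g)}=r^{2m(g)}
\]
for an integer $m(g)\ge0$. Put $\eta(g):=r^{-m(g)}$. Then $\eta^2=\gamma/|Q|$, and $\eta$ is a class function on $(G/Z)^0$. It suffices to show that $\eta\in A[1/p]R(G/Z)$, for then $\omega:=|Q|^{1/2}\eta$ is a root of $\gamma$.

We have $r^{n'}=-p^n\equiv1$ modulo every prime divisor of $N$. So the odd number $u:=n'N$ satisfies $r^u\equiv1\pmod N$. It follows that
\[
   \eta=\eta^{u+1}+Nf=(\gamma/|Q|)^{(u+1)/2}+Nf
\]
for a class function $f$ on $(G/Z)^0$ with values in $\ZZ[1/p]$. The first summand lies in $A[1/p]R(G/Z)$, because $\gamma$ is the restriction of a permutation character of $G/Z$. The second summand lies there too, because its inner product with every projective character of $G/Z$ is in $A[1/p]$.
\end{proof}

The second construction is the familiar one for self-dual modules, compare \cite{Is73} and \cite{Go}. We include the argument.

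\begin{lemma}\label{lem root selfdual}
Let $E$ be a $p'$-group and $V$ a self-dual $\FF_pE$-module. Then there is an $A$-linear combination $\omega$ of characters of $E$ with $\omega(h)^2=\pm|C_V(h)|$ for all $h\in E$.
\end{lemma}

\begin{proof}
The assertion is multiplicative in direct sums. If $V=U\oplus U^*$, take the permutation character $h\mapsto|C_U(h)|$. If $V=\FF_p$ is trivial, take the constant $\sqrt p$. So we may assume that $V$ is simple and non-trivial. Every non-zero invariant bilinear form on $V$ is then non-degenerate.

Suppose first that $V$ has an invariant quadratic form $q$ with non-degenerate polar form. Put
\[
   \omega(h):=\sum_{v\in C_V(h)}\exp\bigl(2\pi i\,q(v)/p\bigr)\,.
\]
This is an $A$-linear combination of the permutation characters on the level sets of $q$. Since $V=C_V(h)\perp[V,h]$, the polar form is non-degenerate on $C_V(h)$. So the Gauss sum $\omega(h)$ has square $\pm|C_V(h)|$.

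This case always occurs for $p=2$. To see this, let $b$ be a non-zero invariant bilinear form. If $b$ is not symmetric, adding its transpose gives a non-zero alternating form. If $b$ is symmetric, then $v\mapsto b(v,v)$ is an invariant linear form, hence zero. So we may take $b$ alternating. Summing a quadratic form with polar form $b$ over the group $E$ of odd order gives $q$.

It remains to treat the case that $p$ is odd and $V$ has a non-degenerate invariant alternating form $b$. Let $X=V\times\FF_p$ be the group with product $(v,a)(v',a')=(v+v',a+a'+\frac12b(v,v'))$, and let $E$ act on the first coordinate. A faithful irreducible character of $X$ is $E$-invariant and has values in the $p$-th cyclotomic field. It has a unique extension $\chi$ to $X\rtimes E$ whose determinant has $p$-power order, see \cite[Corollary~8.16]{Is}. By uniqueness, $\chi$ has values in the same field. So $\omega:=\chi|_E$ is rational-valued. In a representation affording $\chi$, the images of the elements $(v,0)$ form a basis of the full matrix algebra, and $E$ permutes this basis by conjugation. Hence $\omega(h)^2=|\chi(h)|^2=|C_V(h)|$.
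\end{proof}


\section{Proofs of Theorems~B and C}\label{sec proofs}

\begin{lemma}\label{lem transfer}
Let $B$ and $B'$ be blocks of $G$ and $G'$. Let $\varphi\mapsto\varphi'$ be a bijection $\IBr(B)\to\IBr(B')$ that preserves Cartan invariants. Suppose that there is a rational number $c$, a unit in $\Ap$, with
\[
   \Phi_\varphi(1)/|G|=c\,\Phi_{\varphi'}(1)/|G'|\qquad\text{for all }\varphi\in\IBr(B)\,.
\]
If $B'$ has a rigid frame, then so does $B$.
\end{lemma}

\begin{proof}
Define $T\colon\CF(G')\to\CF(G)$ by $\varphi'\mapsto\varphi$ on $\CF(B')$ and by zero on the other blocks. It restricts to an isometry $\CF(B')\to\CF(B)$ which maps $R(B')$ onto $R(B)$ and $Pr(B')$ onto $Pr(B)$. By Lemma~\ref{lem interpolation}, $T$ carries a frame of $B'$ to a frame of $B$.

By \ref{noth projections} we have $\Pi_B\delta_1=c\,T(\Pi_{B'}\delta_1)$. Hence $\Pi_{T(X)}\delta_1=c\,T(\Pi_X\delta_1)$ for every subset $X$ of the frame. By (\ref{eqn at p}), one of $\Pi_{T(X)}\delta_1$ and $\Pi_X\delta_1$ is $p$-integral if and only if the other one is.
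\end{proof}

\begin{proof} {\em of Theorem~B}.\quad
By Proposition~\ref{prop frames}, it suffices to show that every block $B$ of $G$ has a rigid frame. We use induction on $|G:O_{p'}(G)|$. Let $N:=O_{p'}(G)$, let $\theta\in\Irr(N)$ be covered by $B$, and let $I$ be the inertia group of $\theta$.

\smallskip
Suppose that $I<G$. By the Fong--Reynolds theorem \cite[Theorem~9.14]{Na}, induction from a suitable block $B'$ of $I$ gives bijections of ordinary and of Brauer characters onto those of $B$, and these preserve decomposition numbers. So Lemma~\ref{lem transfer} applies with $c=1$. The index $|I:O_{p'}(I)|$ is a proper divisor of $|G:N|$, and we are done by induction.

\smallskip
Suppose that $I=G$. We use Fong's second reduction \cite{Fo}, see also \cite[Chapter~8]{Na}. It provides a group $G'$ with a central $p'$-subgroup $Z$ such that $G'/Z\cong G/N$, and a character $\theta'\in\Irr(Z)$. It also provides bijections from the ordinary and Brauer characters of $G$ over $\theta$ to those of $G'$ over $\theta'$, which preserve decomposition numbers and divide degrees by $\theta(1)$. So Lemma~\ref{lem transfer} applies with $c=\theta(1)|Z|/|N|$. We may therefore assume that $Z:=O_{p'}(G)$ is central in $G$.

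Let $Q:=O_p(G)$. Then $O_{p',p}(G)=Z\times Q$, and $C_G(Q)\le Z\times Q$ by the Hall--Higman lemma. If $Q=1$, then $G=Z$ is a $p'$-group and has a rigid frame. Otherwise we are in the situation of \ref{noth normal}. The index $|\Gbar:O_{p'}(\Gbar)|$ is a proper divisor of $|G:Z|$, so $\Gbar$ has a rigid frame by induction. By Lemma~\ref{lem root arithmetic} and Proposition~\ref{prop lifting}, $G$ has one as well.
\end{proof}

\begin{proof} {\em of Theorem~C}.\quad
By K\"ulshammer's theorem \cite{Ku}, the block is Morita equivalent to a twisted group algebra of $D\rtimes E$, with a cocycle inflated from $E$. The assertion depends only on the Cartan matrix. So we may assume the following:
\begin{itemize}
\item $G=D\rtimes H$ for a $p'$-group $H$;
\item $Z:=C_H(D)$ is central in $H$, and $H/Z=E$;
\item $\IBr(B)$ is the set $\Irr(H\mid\theta)$ of irreducible characters of $H$ over some $\theta\in\Irr(Z)$.
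\end{itemize}
We are in the situation of \ref{noth normal}, with $Q=D$ and $\Gbar=H$. By (\ref{eqn two forms}) we have $\Phi_\chi=\gamma\chi$ for $\chi\in\Irr(H\mid\theta)$. So the Cartan invariants are $\langle\gamma\chi,\psi\rangle_H$.

\smallskip
(a) The semisimple module $V_D$ is self-dual, and $\gamma(h)=|C_{V_D}(h)|$ by coprime action. By Lemma~\ref{lem root selfdual}, $\gamma$ has a root. Now apply Propositions~\ref{prop lifting} and \ref{prop frames}.

\smallskip
(b) For $\chi,\psi\in\Irr(H\mid\theta)$, the product $\chi\bar\psi$ is a character of the abelian group $E$. If $\lambda$ is one of its irreducible constituents, then $\chi=\lambda\psi$. So $\Irr(E)$ acts transitively on $\IBr(B)$ by multiplication. It preserves the Cartan invariants, and Theorem~D(b) applies.

\smallskip
(c) Let $\Pi$ be an integral projection with image in $\CF(B)$. For $h\in H$ put
\[
   u_h:=\sum_{\chi\in\Irr(H\mid\theta)}\overline{\chi(h)}\,\chi\,.
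\]
Then $\langle f,u_h\rangle_H=f(h)$ for all $f\in\CF(B)$. Hence the $u_h$ span $\CF(B)$, and $\gamma u_h=\gamma(h)u_h$. Moreover $\langle u_h,u_h\rangle_H\le\sum_\chi\chi(1)^2=|E|$.

Let $g,h\in H$ with $\gamma(g)<\gamma(h)$. Put $a:=\langle\Pi u_h,u_g\rangle_H$. This lies in $A$, because $\Pi$ preserves $R(B)$. By (\ref{eqn two forms}),
\[
   \langle u_h,u_g\rangle_G=0\qquad\text{and}\qquad\langle\Pi u_h,u_g\rangle_G=a/\gamma(g)\,.
\]
The operator $2\Pi-1$ is unitary for $\langle-,-\rangle_G$. So the Cauchy--Schwarz inequality gives
\[
   \frac{4|a|^2}{\gamma(g)^2}\le\langle u_h,u_h\rangle_G\,\langle u_g,u_g\rangle_G\le\frac{|E|^2}{\gamma(g)\gamma(h)}\,.
\]
Since $\gamma(h)/\gamma(g)\ge p$, we obtain $|a|^2\le|E|^2/(4p)<1$.

The matrices of $\Pi$ and of multiplication by $\gamma$ in the basis $\Irr(H\mid\theta)$ are rational. We may therefore apply any automorphism of $K$ to the coordinates of $u_g$ and $u_h$ and repeat the estimate. It follows that all Galois conjugates of $a$ have absolute value less than $1$, so $a=0$. As $\Pi$ is self-adjoint, also $\langle\Pi u_g,u_h\rangle_G=0$.

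Thus $\Pi$ preserves the eigenspaces of multiplication by $\gamma$, and so commutes with it. By (\ref{eqn two forms}), $\Pi$ is then self-adjoint for $\langle-,-\rangle_H$ as well. Its matrix in the basis $\Irr(H\mid\theta)$ is a symmetric idempotent integer matrix, hence diagonal with entries $0$ and $1$. It commutes with the matrix of multiplication by $\gamma$, which is the Cartan matrix of $B$. Since no reordering of $\IBr(B)$ makes the Cartan matrix block diagonal, $\Pi$ is $0$ or $\Pi_B$.
\end{proof}


\begin{thebibliography}{99}

\bibitem{Br}
M.~Brou\'e.
\newblock Isom\'etries parfaites, types de blocs, cat\'egories d\'eriv\'ees.
\newblock {\em Ast\'erisque}, 181--182:61--92, 1990.

\bibitem{Fa}
M.~Fayers.
\newblock Decomposition numbers for weight three blocks of symmetric groups and Iwahori--Hecke algebras.
\newblock {\em Trans. Amer. Math. Soc.}, 360:1341--1376, 2008.

\bibitem{Fo}
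P.~Fong.
\newblock On the characters of $p$-solvable groups.
\newblock {\em Trans. Amer. Math. Soc.}, 98:263--284, 1961.

\bibitem{Go}
R.~Gow.
\newblock On the number of characters in a block and the $k(GV)$ problem for self-dual $V$.
\newblock {\em J. London Math. Soc. (2)}, 48:441--451, 1993.

\bibitem{HH}
P.~N. Hoffman and J.~F. Humphreys.
\newblock {\em Projective representations of the symmetric groups}.
\newblock Clarendon Press, Oxford, 1992.

\bibitem{IY}
N.~Iiyori and H.~Yamaki.
\newblock On a conjecture of Frobenius.
\newblock {\em Bull. Amer. Math. Soc. (N.S.)}, 25:413--416, 1991.

\bibitem{Is73}
I.~M. Isaacs.
\newblock Characters of solvable and symplectic groups.
\newblock {\em Amer. J. Math.}, 95:594--635, 1973.

\bibitem{Is}
I.~M. Isaacs.
\newblock {\em Character theory of finite groups}.
\newblock Academic Press, New York, 1976.

\bibitem{Kn}
M.~Kneser.
\newblock Zur Theorie der Kristallgitter.
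\newblock {\em Math. Ann.}, 127:105--106, 1954.

\bibitem{Ku}
B.~K\"ulshammer.
\newblock Crossed products and blocks with normal defect groups.
\newblock {\em Comm. Algebra}, 13:147--168, 1985.

\bibitem{Na}
G.~Navarro.
\newblock {\em Characters and blocks of finite groups}, volume 250 of {\em London Mathematical Society Lecture Note Series}.
\newblock Cambridge University Press, Cambridge, 1998.

\bibitem{RT}
G.~R. Robinson and J.~G. Thompson.
\newblock On Brauer's $k(B)$-problem.
\newblock {\em J. Algebra}, 184:1143--1160, 1996.

\bibitem{Sa1}
B.~Sambale.
\newblock Cartan matrices and Brauer's $k(B)$-conjecture.
\newblock {\em J. Algebra}, 331:416--427, 2011. arXiv:1012.4444.

\bibitem{Sa3}
B.~Sambale.
\newblock Cartan matrices and Brauer's $k(B)$-conjecture III.
\newblock arXiv:1412.7017.

\bibitem{Sa4}
B.~Sambale.
\newblock Cartan matrices and Brauer's $k(B)$-conjecture IV.
\newblock arXiv:1412.7020.

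\bibitem{Sch}
I.~Schur.
\newblock \"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen.
\newblock {\em J. Reine Angew. Math.}, 139:155--250, 1911.

\bibitem{Sco}
J.~Scopes.
\newblock Symmetric group blocks of defect two.
\newblock {\em Quart. J. Math. Oxford Ser. (2)}, 46:201--234, 1995.

\end{thebibliography}

\end{document}
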